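\documentclass[onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Formula size versus luminosity in automatic anomaly detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the reach of a model independent search over kinematic formulas depends on the size of the formulas. We first give a fitness that yields a valid global $p$-value for any search strategy, with a finite reference sample and no pseudo-experiments. We then consider anomalies that are an unknown function of an unknown smooth observable. Making the formulas $T$ times longer lowers the required luminosity by a factor $\sqrt T$, up to logarithms, until the limit of all possible tests is reached. This happens while the formulas are still much too short to describe the observable. We prove that the exponent of this trade-off cannot be improved, at any size, by another dictionary of $\chi^2$ histograms or by polynomial statistics of the corresponding degree. For smooth enough observables, the polynomial-time search already improves on the guarantees available for kernel tests and for neural networks.
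\end{abstract}
\maketitle

\section{Introduction}

A collider search that assumes no signal model has to decide where to look in a phase space of high dimension. Existing methods fall into two families. Those of the first compare data and reference in distributions chosen in advance \cite{general}. Those of the second let the data choose the discriminating variable. An early method of this kind is due to de Visscher and Herquet \cite{dVH}, who evolve kinematic formulas by genetic programming and rank them by the $\chi^2$ of their histograms. Neural networks and kernel machines have since taken over this role \cite{nplm,cwola}, and symbolic observables have recently received new attention \cite{linliu}.

Two difficulties remain. First, the significance of a learned variable is hard to assess. The estimate of Ref.~\cite{dVH} is heuristic, and current practice relies on pseudo-experiments or on held-out data \cite{hein,review}. Second, little is known about the reach of such searches. For deviations that are merely smooth, histogram and kernel tests attain Ingster's optimal rate, which degrades quickly with the dimension \cite{ingster,aps,mmdagg}. For deviations built by composition, one can appeal to the faster rates at which such functions can be estimated \cite{jlt,sh}, but the neural network rates come with no bound on the running time. Neither result says what is gained by allowing longer formulas, and so more computing.

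We answer this question for anomalies that depend on one unknown observable. Theorem~\ref{thm:upper} gives the luminosity that suffices at each formula size, and Theorem~\ref{thm:lower} gives lower bounds with the same exponent. To our knowledge this trade-off has not been determined before.

Several ingredients are borrowed. The fitness combines betting scores \cite{betting} with a description length penalty \cite{barron}. The class of anomalies is that of Juditsky, Lepski and Tsybakov \cite{jlt}, who studied its estimation. Polynomial pieces were used to detect surfaces and chirps in Refs.~\cite{pieces,chirp}. Trading time for data by scanning subsets follows work on sparse principal components \cite{dkwb}. The lower bounds use the second moment and low-degree methods \cite{ingster,lowdeg}.

The paper has three parts. We first define the search and prove that its $p$-value is valid. We then apply it to anomalies in an unknown observable and prove the two theorems. Finally, we compare it with fixed distributions and with random search, and state its limitations. All results are analytic.

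\section{The method}

An event is a point $x\in[0,1]^d$. The reference and the data are independent Poisson samples with intensities
\begin{equation}
n\,b(x)\qquad\text{and}\qquad n\,b(x)\,[1+f(x)],\qquad |f|\le1 .
\end{equation}
Here $n$ is proportional to the luminosity, and $f=0$ is the background hypothesis. The shape $b$ need not be known or smooth. For statements about power we assume $1/B\le b\le B$. We fix a target level $\alpha\le1/2$. The positive constants $c$ and $C$ may change from line to line. They may depend on all fixed parameters, but never on $n$, on $f$ or on its size.

A \emph{histogram} is a family of $D$ disjoint cells of positive volume, which need not cover phase space. Its sensitivity to $f$ is measured by the noncentrality of Pearson's $\chi^2$,
\begin{equation}
\Lambda=n\sum_{m=1}^D\frac{\big(\int_m fb\big)^2}{\int_m b},
\end{equation}
where $\int_m$ is the integral over cell $m$.

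We use two kinds of \emph{formulas}, each of which specifies a histogram. The first is a regular grid of side $2^{-j}$. The second is a piecewise polynomial with a cut. It consists of:
\begin{itemize}
\item a resolution $2^{-j}$, a degree, and a dyadic bin width of at least $2^{-j}$;
\item a list of $T$ dyadic cubes, called \emph{patches}, with a common side of at least $2^{-j}$;
\item on each patch, a polynomial in the displacement from its centre, with coefficients in $2^{-j}\mathbb Z\cap[-1,1]$.
\end{itemize}
Events outside the listed patches are discarded. Every other event is moved to the centre of its grid cube of side $2^{-j}$ and binned by the value of the polynomial there. All patches share the same bins, and the cells are the bins of positive volume.

We write the integer parameters in unary, and the patch addresses and coefficients in binary. This gives a prefix code. Its length $L$, measured in nats, satisfies $\sum e^{-L}\le1$, where the sum runs over all formulas. For a fixed degree $L\le CTj$, and for a grid $L\le Cj$.

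To define the \emph{fitness}, assign each event of both samples to one of two halves by a fair coin. In cell $m$, let $N_m,R_m$ be the data and reference counts of the first half, and $N'_m,R'_m$ those of the second. Put
\[
v_m=\tfrac n2\,\mathrm{Vol}(\text{cell }m),\qquad \ell=L+\ln\tfrac1\alpha,\qquad
\eta=\min\Big\{\frac1{960B},\sqrt{\frac\ell D}\Big\}.
\]
If $v_m\ge8\eta$, let $w_m$ be $\eta(N_m-R_m)/v_m$ clipped to $[-\frac12,\frac12]$. Otherwise let $w_m=0$. The fitness of a formula $\varphi$ is
\begin{equation}\label{eq:fit}
F(\varphi)=\sum_m\big[N'_m\ln(1+w_m)+R'_m\ln(1-w_m)\big]-L .
\end{equation}
The search reports $p_{\rm glob}=\min\{1,e^{-\max F}\}$, with the maximum taken over the formulas it has visited.

\begin{proposition}\label{prop:valid}
If $f=0$, then $\Pr(p_{\rm glob}\le t)\le t$ for every $t\in(0,1)$. This holds for every $n$ and $b$, however the visited formulas were chosen from the two samples.
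\end{proposition}

\begin{proof}
Fix $\varphi$ and condition on the first half. The counts $N'_m,R'_m$ are independent Poisson variables with a common mean $\mu_m$. Hence
$\E(1+w_m)^{N'_m}(1-w_m)^{R'_m}=e^{w_m\mu_m}e^{-w_m\mu_m}=1$, and $\E e^{F(\varphi)}=e^{-L}$. The sum of $e^F$ over all formulas therefore has mean at most one. It dominates $e^{\max F}$, so Markov's inequality gives the claim.
\end{proof}

The fitness can thus replace the $\chi^2$ in a genetic algorithm, and the evolution may use all the events. Its power is governed by $\Lambda$.

\begin{proposition}\label{prop:power}
If the histogram of $\varphi$ has $\Lambda\ge C(\ell+\sqrt{D\ell})$, then $F(\varphi)\ge\ln(1/\alpha)$ with probability at least $0.9$.
\end{proposition}

\begin{proof}
Drop the index $m$. In each half, the reference count has mean $\mu\in[v/B,Bv]$ and the data count has mean $\mu+\Delta$, with $|\Delta|\le\mu$. We have $\sum\Delta^2/v\ge\Lambda/(2B)$. The cells with $v<8\eta$ contribute at most $8B^2\eta D\le8B^2\sqrt{D\ell}$ to this sum. Let $\Lambda'$ be the contribution of the other cells, to which we now restrict.

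Put $a=\eta/v$ and $W=N-R$, so that $\Var W\le3\mu$ and $\E W^2\le\Delta^2+3\mu$. By symmetry, $\E w=0$ at $\Delta=0$. Differentiating with respect to the Poisson mean of $N$ gives
\[
\frac{d\,\E w}{d\Delta}=\E\big[w(W+1)-w(W)\big]\ge a\Pr\Big(|W|\le\frac1{4a}\Big)\ge a\,(1-16\eta^2B^2-6\eta B)\ge\frac a2 .
\]
The first inequality uses $1/(4a)\ge2$, and the second is Markov's inequality for $W^2$. Thus $\Delta\,\E w\ge a\Delta^2/2$. Also $\E w^2\le a^2(\Delta^2+3\mu)$ and $\Var w\le3a^2\mu$.

Let $Y_1=\sum w(N'-R')$ and $Y_2=\sum w^2(N'+R')$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$, we have $F+L\ge Y_1-Y_2$. The cells and the halves are independent, so $\E Y_1\ge\eta\Lambda'/2$, while $\Var Y_1$ and $\E Y_2$ are both at most
\[
Z=6B\eta^2\Lambda'+9B^2\eta^2D .
\]
By the Chebyshev and Markov inequalities, with probability at least $0.9$,
\[
F+L\ge\tfrac12\eta\Lambda'-\sqrt{20Z}-20Z\ge\tfrac12\eta\Lambda'-1-40Z\ge\tfrac14\eta\Lambda'-1-360B^2\ell .
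\]
This exceeds $\ell$ once $\Lambda'\ge C\ell/\eta$. It remains to note that $\ell/\eta\le960B\ell+\sqrt{D\ell}$.
\end{proof}

There are at most $e^{L}$ formulas of length at most $L$, and all of them can be evaluated in time $n\,e^{O(L)}$. The bound on the length is therefore also a computing budget. It is the only parameter of the search besides $\alpha$ and $B$.

\section{Applications}

\subsection{Anomalies in an unknown observable}

Let $H^\beta$ be the set of functions whose derivatives of order less than $\beta$, including order zero, are bounded by one, and whose derivatives of order $\lceil\beta\rceil-1$ are H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant one. Fix $d\ge2$, $\beta\ge3$ and $s>0$. We consider
\begin{equation}
\mathcal A(\rho)=\Big\{f=g\circ h:\ g\in H^s(\mathbb R),\ h\in H^\beta([0,1]^d),\ \textstyle\int f^2\ge\rho^2\Big\}.
\end{equation}
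The observable $h$ and the line shape $g$ are both unknown. A deviation of size $\rho$ can vary on a scale $1/k$ in $h$, where
\[
k=\rho^{-1/s}.
\]
The dependence on $h$ is the structure that a histogram of a single formula is designed to find. A search that knew $f$ would need $n\rho^2$ of order one, so $n\rho^2$ measures the price of model independence.

For $\theta\ge0$, define
\begin{equation}\label{eq:omega}
\omega(\theta)=\max\Big\{\frac{1-\theta}2+\frac{2d-1}{2\beta},\ \ \frac d\beta,\ \ \frac12+\frac d{2\beta},\ \ \frac{sd}{2\beta}\Big\}.
\end{equation}
This function is constant for $\theta\ge\theta_*=\min\{1,d/\beta\}-1/\beta$.

\begin{theorem}\label{thm:upper}
Let $\theta\ge0$, let $\rho$ be small, and suppose that $n\rho^2\ge Ck^{\omega(\theta)}\ln k$. For every $f\in\mathcal A(\rho)$, the search over formulas of length at most $Ck^\theta\ln k$ gives $p_{\rm glob}\le\alpha$ with probability at least $0.9$. For $\theta=0$ it runs in time polynomial in $n$ and $1/\rho$.
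\end{theorem}

We say that a square-integrable statistic has \emph{degree} at most $L$ if, under the background hypothesis, it lies in the sum of the Wiener--It\^o chaoses of order at most $L$ \cite{lastpenrose}. This includes every polynomial of degree at most $L$ in the counts of any cells.

\begin{theorem}\label{thm:lower}
Fix $\theta\ge0$ and $\varepsilon>0$, and put $L=k^\theta\ln^2k$. Suppose that $n\rho^2\le k^{\omega(\theta)-\varepsilon}$. There is a distribution $\pi$ on $\mathcal A(\rho)$ with the following properties as $\rho\to0$, even if $b$ is known.
\begin{enumerate}
\item[(a)] Fix any list of at most $e^L$ histograms, with arbitrary cells. With $\pi$-probability tending to one, every histogram in the list has $\Lambda\le Ck^{-\varepsilon/2}(L+\sqrt{DL})$, where $D$ is its number of cells.
\item[(b)] Every statistic $S$ of degree at most $L$ has $|\E_\pi S-\E_0S|\le o(1)\sqrt{\Var_0S}$, uniformly in $S$. Here the subscript $0$ denotes the background hypothesis.
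\item[(c)] If $\theta\ge\theta_*$, every test of level $\alpha$ has $\pi$-averaged power at most $\alpha+o(1)$.
\end{enumerate}
\end{theorem}

The quantity $L+\sqrt{DL}$ is the order of the upward fluctuation that a $\chi^2$ variable with $D$ degrees of freedom reaches with probability $e^{-L}$. Part (a) thus says that, in any language with formulas of length $L$, the signal in every histogram is negligible against the threshold set by a trials factor $e^L$.

Describing all of $h$ to precision $1/k$ takes of order $k^{d/\beta}$ nats \cite{kt}. Since $\theta_*<d/\beta$, the best possible exponent is reached by formulas that describe only a vanishing part of the observable.

\subsection{The reach of short formulas}

We first locate a region where $f$ keeps its sign across the cells of a suitable histogram.

\begin{lemma}\label{lem:cells}
Let $f=g\circ h\in\mathcal A(\rho)$ with $\rho$ small. There is a set $\Omega$ with $\int_\Omega f^2\ge c\rho^2$ for which one of the following holds.
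\begin{enumerate}
\item[(i)] For some dyadic grid of side at least $c\rho^{1/\beta}$, we have $|f(y)-f(x)|\le|f(x)|/2$ whenever $x\in\Omega$ and $y$ lies in the same grid cube.
\item[(ii)] We have $|g(z)-f(x)|\le|f(x)|/2$ whenever $x\in\Omega$ and $|z-h(x)|\le\tau$, where $\tau=c/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s\le1$, take $\Omega=\{|f|\ge\rho/2\}$ and $\tau^s=\rho/4$. Then (ii) holds.

Let $s>1$. Take a small constant $\epsilon_0$ and put $t=(\epsilon_0\rho)^{1/s}$. Start from the coarsest dyadic grid whose side satisfies $\text{side}^\beta\le\epsilon_0\rho$. Subdivide dyadically every cube on which $h$ oscillates by more than $t$, until none is left.

Let $R$ be a resulting cube. On $R$, the function $h$ is within $C\epsilon_0\rho$ of a Taylor polynomial $P_h$. On the $t$-neighbourhood of the interval $h(R)$, the function $g$ is within $C\epsilon_0\rho$ of a Taylor polynomial $P_g$. So $f$ is within $C\epsilon_0\rho$ of $P_g\circ P_h$ on $R$, and this polynomial has bounded degree.

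Let $m_R=\max_R|f|$. Discard the cubes with $m_R<\rho/2$, which carry at most $\rho^2/4$ of $\int f^2$. On each remaining cube, Markov's inequality for polynomials bounds the gradient of $P_g\circ P_h$ by $Cm_R/\text{side}(R)$. For small $\epsilon_0$, there is therefore a dyadic subcube $R'$, of fixed relative size, on which $f$ is within $m_R/10$ of its extreme value. In particular $\int_{R'}f^2\ge c\int_Rf^2$.

If $R$ belongs to the starting grid, the points of $R'$ satisfy (i) for the grid that has $R'$ as a cube.

Otherwise $h$ oscillates by more than $t$ on the parent of $R$. Apply the equivalence of norms on polynomials of bounded degree to the Taylor polynomial of $h$ on that parent. It shows that $h$ oscillates on $R$ by at least $ct-C\epsilon_0\rho$. This is at least $ct/2$ for small $\rho$, because $\epsilon_0\rho=t^s$. Thus $|P_g|\le2m_R$ on an interval of length at least $ct/2$, and so $|P_g'|\le Cm_R/t$ on the whole neighbourhood. If $x\in R'$ and $|z-h(x)|\le c't$, with $c'$ small, then
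\[
|g(z)-f(x)|\le Cc'm_R+C\epsilon_0\rho\le m_R/5\le|f(x)|/2 .
\]
So the points of $R'$ satisfy (ii). One of the two kinds of subcubes carries at least $c\rho^2$, and we let $\Omega$ be their union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose that a cell contains a point $x$ such that $|f(y)-f(x)|\le|f(x)|/2$ throughout the cell. Then the cell contributes at least $\frac n{9B}\int_{\rm cell}f^2$ to $\Lambda$.

In case (i) of Lemma~\ref{lem:cells}, the grid has $\Lambda\ge cn\rho^2$, $D\le Ck^{sd/\beta}$ and $L\le C\ln k$. Proposition~\ref{prop:power} applies, by the last entry of \eqref{eq:omega}.

In case (ii), take patches of dyadic side $r\asymp k^{-1/\beta}$, small enough that $h$ is within $\tau/8$ of its Taylor polynomial on each. Put
\[
T=\min\{\lceil k^\theta\rceil,\ r^{1-d}\}.
\]
Sort the $r^{-d}$ patches into at most $C/r$ groups, according to the interval of length $r$ that contains the value of $h$ at their centre. Split each group into blocks of at most $T$ patches. The number of blocks is at most $r^{-d}/T+C/r\le Cr^{-d}/T$. So some block $U$ satisfies
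\[
\int_{U\cap\Omega}f^2\ge c\rho^2\,Tr^d .
\]

Consider the formula that keeps the patches of $U$ and uses the rounded Taylor polynomial of $h$ on each. For a resolution $2^{-j}\asymp\tau$ that is small enough, the binned value is within $\tau/4$ of $h(x)$. Choose a bin width between $\tau/4$ and $\tau/2$. Then $h$ oscillates by at most $\tau$ on each cell, and (ii) applies to every cell that meets $\Omega$. All values on $U$ lie in one interval of length $Cr$. Hence
\[
\Lambda\ge cn\rho^2Tr^d,\qquad D\le Ckr,\qquad L\le CT\ln k .
\]
The point of the grouping is that $D$ does not grow with $T$. Proposition~\ref{prop:power} applies as soon as
\[
n\rho^2\ge C\,r^{-d}\big(1+\sqrt{kr/T}\,\big)\ln k .
\]
Here $r^{-d}\asymp k^{d/\beta}$. The term $r^{-d}\sqrt{kr/T}$ is of order $k^{(1-\theta)/2+(2d-1)/(2\beta)}$ if $T=\lceil k^\theta\rceil$, and of order $k^{1/2+d/(2\beta)}$ if $T=r^{1-d}$. These are the first three entries of \eqref{eq:omega}.
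\end{proof}

\subsection{Limits on the reach}

Let $f,f'$ be independent draws from $\pi$, and let $I=n\int ff'b$ be their overlap. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. We will construct $\pi$ so that
\begin{equation}\label{eq:goal}
\|I\|_p\le\delta p,\qquad \delta=k^{-\varepsilon/2},
\end{equation}
for $2\le p\le4L$, and for all $p\ge2$ when $\theta\ge\theta_*$. We use Khintchine's inequality in the form $\|\sum\zeta_ic_i\|_p\le\sqrt p\,(\sum c_i^2)^{1/2}$, for independent random signs $\zeta_i$ and $p\ge2$.

Suppose first that the last entry of \eqref{eq:omega} is the largest. Here Ingster's construction suffices. Let $g$ be linear on $[-1,1]$. Let $h$ be a sum of disjoint smooth bumps with random signs, of height $\asymp\rho$, on a grid of side $r\asymp\rho^{1/\beta}$. Khintchine's inequality gives $\|I\|_p\le C\sqrt p\,n\rho^2r^{d/2}$. Since $r^{d/2}\asymp k^{-sd/(2\beta)}$, this implies \eqref{eq:goal} for all $p$.

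For the other entries we make the observable random at every scale. Put $\epsilon_1=\min\{\varepsilon,1\}/(4d)$ and fix an integer $q>4d/\epsilon_1$. Let $\psi_0\not\equiv0$ be smooth with support in $(0,1)$, and let $\psi$ be its $q$-th derivative. Put
\[
G(z)=\sum_{m\in\mathbb Z}\zeta_m\,\psi(z-m).
\]
Let $r_j=2^{-j}$ for $0\le j\le J$, where $r=r_J$ satisfies $r^\beta\asymp k^{\epsilon_1-1}$. Let $\mathcal D_j$ be the set of dyadic cubes of side $r_j$. For $Q\in\mathcal D_j$ with centre $x_Q$, let $\chi_Q$ be a rescaled copy of a fixed smooth cutoff, equal to one on $Q$ and supported in the concentric cube of twice the side. Define
\begin{equation}\label{eq:h}
h(x)=\frac{x_1}2+\sum_{j=0}^JA_j\sum_{Q\in\mathcal D_j}\chi_Q(x)\Big(\xi^0_Q+\xi_Q\cdot\frac{x-x_Q}{r_j}\Big),\qquad A_j=\frac{\gamma\,r_j^\beta}{J+1}.
\end{equation}
The vectors $(\xi_Q^0,\xi_Q)\in\mathbb R^{d+1}$ are independent, with a fixed smooth density of compact support.

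Each level has H\"older norm at most $C\gamma/(J+1)$. For a small constant $\gamma$ we therefore have $h\in H^\beta$. Moreover, $h$ and all its partial sums over levels have $x_1$-derivative in $[\frac14,\frac34]$. The function $G^2$ is periodic, so integration along $x_1$ gives $\int G(k'h)^2\ge c$ for all large $k'$. Hence $f=aG(k'h)$ lies in $\mathcal A(\rho)$ for suitable $a\asymp\rho$ and $k'\asymp k$. This defines $\pi$. Constant factors play no role below, so we write $k$ for $k'$.

Fix a function $u$ with $|u|\le C$, and put
\[
X=\int G(kh)\,u=\sum_{Q\in\mathcal D_J}X_Q,\qquad X_Q=\int_QG(kh)\,u .
\]
Conditionally on $f'$, the overlap $I$ has the form $na^2X$. We control $X$ through two nonnegative sums,
\[
V^{(1)}=\sum_{Q\in\mathcal D_J}X_Q^2,\qquad
V^{(2)}=\sum_{Q\in\mathcal D_J}\sum_mc_{Q,m}^2,\qquad c_{Q,m}=\int_Q\psi(kh-m)\,u .
\]
From now on, $\lesssim$ hides constants and fixed powers of $\ln k$, uniformly in $p$ and $u$.

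\begin{lemma}\label{lem:V}
For every choice of the signs $\zeta_m$ and every $p\ge1$,
\[
\|V^{(1)}\|_p\lesssim p\,r^{2d},\qquad \|V^{(2)}\|_p\lesssim p\,r^{2d-1}/k .
\]
\end{lemma}

\begin{proof}
Write either sum as $V=\sum_QV_Q$, with
\[
V_Q=\int_Q\!\int_QK\big(kh(x),kh(y)\big)\,u(x)u(y)\,dx\,dy\ge0 .
\]
The kernel is $K(z,z')=G(z)G(z')$ in the first case and $K(z,z')=\sum_m\psi(z-m)\psi(z'-m)$ in the second. In both cases $K=\partial_{z'}^q\tilde K$, with $K$ and $\tilde K$ bounded. In the second case both vanish unless $|z-z'|<1$. Let $\mathcal F_j$ be generated by the levels below $j$ in \eqref{eq:h}. For $R\in\mathcal D_j$, put $V_R=\sum_{Q\subset R}V_Q$.

\emph{Step 1: conditional means.} Let $x,y\in R$, $e=(y-x)/|y-x|$ and $\lambda_j=r_j/(kA_j)$. Move the vector $(\xi_R^0,\xi_R)$ in the direction $(-e\cdot(x-x_R)/r_j,\ e)$, which has bounded length. Then $h(x)$ stays fixed, while $kh(y)$ changes at the rate $|x-y|/\lambda_j$. Integrating by parts $q$ times against the density of this vector gives
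\begin{equation}\label{eq:two}
\big|\E[K(kh(x),kh(y))\mid\mathcal F_j]\big|\le C\,(1+|x-y|/\lambda_j)^{-q}.
\end{equation}
Since $q>d$, integration over $x$ and $y$ yields
\begin{equation}\label{eq:M1}
\E[V_R^{(1)}\mid\mathcal F_j]\le Cr_j^d\lambda_j^d\lesssim k^{-d}r_j^{(2-\beta)d}\lesssim r^{2d}.
\end{equation}
The last step uses $r_j\ge r$ and $kr^\beta\ge1$.

In the second case, let $h_j$ be the part of $h$ that excludes the levels from $j$ onwards. The ratios $A_i/r_i$ decrease geometrically, so $k(h-h_j)$ has Lipschitz constant at most $C/\lambda_j$. The left side of \eqref{eq:two} therefore vanishes unless
\[
k|h_j(x)-h_j(y)|\le C(1+|x-y|/\lambda_j).
\]
Because $\partial_1h_j\ge\frac14$, the points $y$ that satisfy this and have $|x-y|\le2^i\lambda_j$ occupy a volume of at most $C(2^i\lambda_j)^{d-1}2^i/k$. Summing over $i\ge0$ with the weights from \eqref{eq:two} gives
\[
\E[V_R^{(2)}\mid\mathcal F_j]\le Cr_j^d\lambda_j^{d-1}/k\lesssim k^{-d}r_j^{\,d-(\beta-1)(d-1)}\lesssim r^{2d-1}/k .
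\]
Here the exponent of $r_j$ is at most zero, since $\beta\ge3$ and $d\ge2$.

The size and support of $K$ also give the deterministic bounds $V_Q^{(1)}\le Cr^{2d}$ and $V_Q^{(2)}\le Cr^{2d-1}/k$. Let $M$ be a deterministic bound for all the $V_Q$ and all the conditional means. We can take $M\lesssim r^{2d}$ in the first case and $M\lesssim r^{2d-1}/k$ in the second.

\emph{Step 2: exponential moments.} We argue as in Khas'minskii's lemma \cite{khas}, with scale in place of time. Put $U_j=\E[V\mid\mathcal F_j]$, so that $U_{J+1}=V$ and $U_0\le M$. We have $U_{j+1}=\sum_{R\in\mathcal D_j}Y_R$, where $Y_R=\E[V_R\mid\mathcal F_{j+1}]$ lies in $[0,2^dM]$.

Given $\mathcal F_j$, the variable $Y_R$ depends only on the level-$j$ vectors of $R$ and its neighbours. Divide $\mathcal D_j$ into $3^d$ classes by the positions of the cubes modulo three. Within a class, the $Y_R$ are conditionally independent. Apply H\"older's inequality across the classes, and use $e^z\le1+z+z^2$ on $[0,1]$. For $0\le t\le1/(6^dM)$ this gives
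\[
\E[e^{tU_{j+1}}\mid\mathcal F_j]\le\exp\big[t\,(1+6^dtM)\,U_j\big].
\]
Start at $j=J$ with $t=c/((J+1)M)$ and iterate down to $j=0$. For small $c$ the coefficient stays below $2t$. So $\E e^{tV}\le e^{2tM}\le2$, and $\|V\|_p\le Cp/t\lesssim pM$.
\end{proof}

\begin{lemma}\label{lem:X}
For every $p\ge2$,
\[
\|X\|_p\lesssim p\,\min\Big\{\sqrt{p\,r^{2d-1}/k},\ \ r^d,\ \ \sqrt{r^d/k}\Big\}.
\]
\end{lemma}

\begin{proof}
Take one of the $3^d$ classes of $\mathcal D_J$. Condition on everything except the level-$J$ vectors of that class. The $X_Q$ of the class are then independent. Integrating by parts $q$ times in $\xi_Q^0$ bounds the conditional mean of $X_Q$ by $C(kA_J)^{-q}r^d\le Ck^{-2d}r^d$. Symmetrization and Khintchine's inequality, summed over the classes, give
\begin{equation}\label{eq:sym}
\|X\|_p\le C\sqrt p\,\big\|\sqrt{V^{(1)}}\big\|_p+Ck^{-2d}.
\end{equation}
The last term is smaller than each of the claimed bounds. The bound $p\,r^d$ now follows from Lemma~\ref{lem:V}.

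Next fix $h$. Since $X_Q=\sum_m\zeta_mc_{Q,m}$, the inequalities of Minkowski and Khintchine bound the $L^{p/2}$ norm of $V^{(1)}$ over the signs by $pV^{(2)}$. Hence
\[
\big\|\sqrt{V^{(1)}}\big\|_p\le\sqrt p\,\big\|\sqrt{V^{(2)}}\big\|_p\lesssim p\sqrt{r^{2d-1}/k}.
\]
Inserting this in \eqref{eq:sym} proves the first bound.

Finally, the slab $\{m<kh<m+1\}$ meets a bounded number of cubes in each column of $\mathcal D_J$ along $x_1$. This follows from $\partial_1h\ge\frac14$, $|\nabla h|\le C$ and $1/k\le r$. For each $m$, at most $Cr^{1-d}$ of the $c_{Q,m}$ are therefore nonzero, and
\[
\sum_m\Big(\sum_Qc_{Q,m}\Big)^2\le Cr^{1-d}\,V^{(2)} .
\]
Apply Khintchine's inequality to $X=\sum_m\zeta_m\sum_Qc_{Q,m}$. With Lemma~\ref{lem:V} it gives $\|X\|_p\lesssim p\sqrt{r^{1-d}\,r^{2d-1}/k}$, which is the third bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Insert $r\asymp k^{(\epsilon_1-1)/\beta}$ in Lemma~\ref{lem:X}. For $p\le4L$, its three bounds correspond to the first three entries of \eqref{eq:omega}. If one of these entries is the largest, then
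\[
\|I\|_p\lesssim p\,n\rho^2\,k^{-\omega(\theta)+d\epsilon_1/\beta},
\]
and \eqref{eq:goal} follows for small $\rho$. If $\theta\ge\theta_*$, the first entry is not needed, so \eqref{eq:goal} holds for all $p$.

(a) Let $\Pi$ be the orthogonal projection, in $L^2(b)$, onto the span of the indicators of the cells. Then $\Lambda=n\|\Pi f\|^2$. Let $z,z'$ be independent standard Gaussian vectors in that span, and let $p=\lceil L\rceil$. The Cauchy--Schwarz inequality in the $2p$-th tensor power gives
\[
(2p-1)!!\;\E\|\Pi f\|^{2p}=\big\langle\E z^{\otimes2p},\E f^{\otimes2p}\big\rangle
\le\big(\E\langle z,z'\rangle^{2p}\big)^{1/2}\big(\E\langle f,f'\rangle^{2p}\big)^{1/2}.
\]
We have $\E\langle z,z'\rangle^{2p}\le(2p-1)!!\,(D+2p)^p$ and $(2p-1)!!\ge(p/e)^p$. Hence
\[
\|\Lambda\|_p\le\sqrt{e(D+2p)/p}\;\|I\|_{2p}\le C\delta\,(L+\sqrt{DL}).
\]
By Markov's inequality, $\Lambda$ exceeds $e^2\|\Lambda\|_p$ with probability at most $e^{-2L}$. A union bound over the list proves (a).

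(b) The reference sample has the same law under both hypotheses. The likelihood ratio of $f$ has the chaos expansion $\sum_p\mathcal I_p(f^{\otimes p})/p!$, where the multiple Poisson integrals $\mathcal I_p$ are orthogonal for different $p$ and satisfy $\E_0\,\mathcal I_p(f^{\otimes p})\,\mathcal I_p(f'^{\otimes p})=p!\,I^p$ \cite{lastpenrose}. The projection of the $\pi$-averaged likelihood ratio on the chaoses of order $1$ to $L$ thus has squared norm
\[
\sum_{1\le p\le L}\frac{\E I^p}{p!}\le\sum_{p\ge1}(2e\delta)^p=o(1).
\]
The Cauchy--Schwarz inequality gives (b).

(c) The same bound now holds for the sum over all $p\ge1$. This sum is the $\chi^2$ divergence of the $\pi$-averaged law from the background law. Their total variation distance therefore tends to zero.
\end{proof}

\section{Discussion}

We take up the three issues raised at the end of Ref.~\cite{dVH}.

\textit{What is gained over fixed distributions and other existing tests?}
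A Pearson $\chi^2$ with fixed cells, a sum of such statistics, and a quadratic statistic with a fixed kernel all have degree two. For the distribution built from \eqref{eq:h}, the case $j=0$ of \eqref{eq:M1} gives $\E V^{(1)}\lesssim k^{-d}$. Then \eqref{eq:sym} gives $\|I\|_2\lesssim n\rho^2k^{-d/2}$. By the proof of (b), the mean of every such statistic moves by a vanishing fraction of its standard deviation when $n\rho^2\le k^{d/2-\varepsilon}$. For $s<\beta$, the exponent $d/2$ is also the one that Refs.~\cite{ingster,aps,mmdagg} guarantee for smoothness $s$.

Another route is to estimate $f$ on part of the data and test on the rest. The regression rate of deep networks \cite{sh} reaches accuracy $\rho$ at $n\rho^2=k^{\max\{1,\,d/\beta,\,sd/\beta\}}$, up to logarithms. If $s<\beta$ and $\beta>2d-1$, then $\omega(0)$ is strictly smaller than both of these exponents, and it is attained in polynomial time. As an illustration, take the $d=8$ variables of three muons up to an azimuthal rotation, with $s=1$ and $\beta=30$. The luminosities scale as follows, up to logarithms.
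\begin{center}
\begin{tabular}{ll}
\hline
Method & Luminosity\\
\hline
Fixed histograms or kernels & $\rho^{-6}$\\
Estimation by deep networks, no time bound & $\rho^{-3}$\\
Formula search, polynomial time & $\rho^{-11/4}$\\
Formula search, $0\le\theta\le7/30$ & $\rho^{-11/4+\theta/2}$\\
Limit for all tests & $\rho^{-79/30}$\\
\hline
\end{tabular}
\end{center}

\textit{Is evolution better than random search?}
Reference~\cite{dVH} suggests that complex anomalies can only be found by optimization. For the worst case over $\mathcal A(\rho)$, our results point the other way. The proof of Theorem~\ref{thm:upper} uses a single formula, of some length $L$. Drawing formulas with probability proportional to $e^{-\text{length}}$ finds it within $O(e^L)$ draws on average. By Theorem~\ref{thm:lower}(a), no evolution confined to formulas of that size has access to a histogram with a better exponent. Evolution may still save polynomial factors in time, and it may do much better on particular anomalies.

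For algorithms of unrestricted form, part (b) is the usual evidence that time $e^L$ does not suffice \cite{lowdeg}. It is not a proof of that statement, and general conjectures linking degree to time have counterexamples \cite{buhai}. Parts (a), (b) and (c) as stated rest on no conjecture.

\textit{What about uncertainties in the reference?}
The statistical uncertainty of the reference is treated exactly, and a sample with the luminosity of the data attains the optimal exponent. Detector effects are allowed provided that they are simulated correctly, in which case $b$ and $f$ refer to reconstructed events. Systematic mismodelling is not covered: it would appear as a nonzero $f$.

\section{Conclusion}

We have equipped the automatic search over formulas with a fitness whose global $p$-value is valid at any sample size. For anomalies in an unknown smooth observable, formulas of length about $k^\theta$ reach the luminosity $n=\rho^{-2}k^{\omega(\theta)+o(1)}$. The matching lower bounds hold for every dictionary of histograms of that size, for every statistic of that degree, and for every test once $\theta\ge\theta_*$.

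The power statements are asymptotic, and their constants are not optimized. The degree of the polynomial running time grows with the number of Taylor coefficients, so the exhaustive search is not practical for large $d$ and $\beta$. We have not tested the fitness on simulated events. Doing so inside a genetic algorithm is a natural next step, as is the extension to anomalies in several observables and to a mismodelled reference.

\end{document}
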